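\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\title{Irregular primes and the Chern classes of Gauss-Manin bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the numerators of Bernoulli numbers which occur in the Riemann-Roch theorem for abelian schemes correspond to actual torsion in the Chow ring of $\cA_g$ over $\Q$. For abelian schemes over smooth $\Q$-varieties, the Maillot-R\"ossler bound on the order of the Chern classes of Gauss-Manin bundles holds at an odd prime $p$ if and only if $p$ is regular.
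\end{abstract}

\section{Introduction}

The object of this article is to measure the torsion in the relations that the Riemann-Roch theorem imposes on the Chern classes of an abelian scheme.

Let $k$ be a field of characteristic zero, let $Y$ be a smooth, connected and quasi-projective $k$-scheme and let $f:A\to Y$ be an abelian scheme. We write $\E:=f_*\Omega_{A/Y}$ for the Hodge bundle and $\cH^j:=R^jf_*\Omega^\bullet_{A/Y}$ for the Gauss-Manin bundles, and we put $\cH:=\cH^1$. We denote by $c_t$ the $t$-th Chern class and by $s_t$ the $t$-th Newton class, that is, the sum of the $t$-th powers of the Chern roots. Both take values in the integral Chow group $\CH^t(Y)$. The localisation of an abelian group $M$ at a prime $p$ is written $M_{(p)}$.

Let $B_t$ be the $t$-th Bernoulli number. Let $N_t$ be the denominator of $B_t/2t$ if $t$ is even, and put $N_t:=2$ if $t$ is odd. For an odd prime $p$ we have $v_p(N_t)=1+v_p(t)$ if $p-1$ divides $t$, and $v_p(N_t)=0$ otherwise. Maillot and R\"ossler conjecture in \cite[Conj.~1.1]{MR10} that, when $k$ is algebraically closed, $N_t$ kills the $t$-th Chern class of every Gauss-Manin bundle of a smooth (or semistable) projective morphism. Recall that an odd prime $p$ is \emph{regular} if it divides none of the numerators of $B_2,B_4,\dots,B_{p-3}$.

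\begin{theor}\label{thA}
Let $p$ be an odd prime.
\begin{itemize}
\item[\rm(1)] If $p$ is regular, then for all $k$, $Y$ and $A$ as above, all $j\geq0$ and all $t\geq1$, we have $N_t\,c_t(\cH^j)=0$ in $\CH^t(Y)_{(p)}$.
\item[\rm(2)] If $p$ is irregular, there are an even integer $t\leq p-3$ and a principally polarised abelian scheme $A\to Y$ over $\Q$ such that $N_t\,c_t(\cH)\neq0$ in $\CH^t(Y)_{(p)}$. This class remains non-zero over the maximal abelian extension $\Q^{\rm ab}$ of $\Q$.
\end{itemize}
\end{theor}

The second theorem gives the size of the torsion. Let $\cA_g$ be the moduli stack of principally polarised abelian varieties of dimension $g$ and let $\lambda_i:=c_i(\E)$ on $\cA_g$. For an even integer $t\geq2$, we let
\begin{itemize}
\item $C_t$ be the absolute value of the numerator of $B_t/t$;
\item $\delta_t$ be the odd part of the denominator of $B_t$, that is, the product of the odd primes $p$ such that $p-1$ divides $t$;
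\item $e_t$ be the exponent of the odd part of the finite group $K_{2t-2}(\Z)$.
\end{itemize}
The odd part of $K_{2t-2}(\Z)$ has order $C_t$. Thus $e_t$ divides $C_t$, and the two numbers have the same prime factors. We call a polynomial in $x_1,\dots,x_t$ homogeneous if it is so when $x_i$ is given degree $i$.

\begin{theor}\label{thB}
Let $t\geq2$ be even, let $g\geq4t+5$ and let $k$ be a subfield of $\Q^{\rm ab}$.
\begin{itemize}
\item[\rm(1)] Let $F\in\Z[x_1,\dots,x_t]$ be homogeneous of degree $t$. If $F(\lambda_1,\dots,\lambda_t)=0$ in $\CH^t(\cA_{g,k})$, then the coefficient of $x_t$ in $F$ is divisible by $e_t$.
\item[\rm(2)] The order $o_t$ of $s_t(\cH)$ in $\CH^t(\cA_{g,k})[1/2]$ satisfies
\[
\frac{\delta_t\,e_t}{\gcd(e_t,t)}\ \Big|\ o_t\ \Big|\ \delta_t\,C_t.
\]
The upper bound holds for every abelian scheme $A\to Y$ as above, over any field of characteristic zero.
\end{itemize}
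\end{theor}

In particular, a prime $p>t+1$ divides $o_t$ if and only if it divides the numerator of $B_t$. We have $e_t=C_t$ as soon as Vandiver's conjecture holds for the primes whose square divides $C_t$; it is known for all primes below $2^{31}$ (see \cite{HHO}). If in addition $C_t$ is prime to $t$, we get the exact value
\[
o_t=\delta_t\,C_t.
\]
Take for instance $t=12$ and $t=16$. From $B_{12}=-691/2730$ and $B_{16}=-3617/510$ we obtain
\[
o_{12}=3\cdot5\cdot7\cdot13\cdot691\quad(g\geq53),\qquad o_{16}=3\cdot5\cdot17\cdot3617\quad(g\geq69).
\]
The prime $691$ cannot be seen in the cohomology of $\cA_g(\mathbb C)$, where $c_t(\cH)$ is killed by $N_t$. Nor is it caused by automorphisms. Indeed $2$ has order $230$ modulo $691$, so the order of ${\rm GSp}_{2g}(\Z/4)$ is prime to $691$ when $g\leq114$. For $53\leq g\leq114$ the $691$-torsion therefore survives on the fine moduli scheme of level $4$.

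We do not settle the conjecture of Maillot and R\"ossler. Theorem \ref{thA} (1) proves it for abelian schemes at the regular odd primes. Theorem \ref{thA} (2) shows that its analogue over $\Q$ is false, and that at an irregular prime no argument which remains valid over $\Q^{\rm ab}$ can prove it. But the invariant that we use dies over a suitable finite extension of $\Q$, so the conjecture over an algebraically closed field stays open at the irregular primes. We also say nothing about the prime $2$.

Let us describe the proofs. The upper bounds come from the Adams-Riemann-Roch theorem for the Poincar\'e bundle. It identifies the Bott class $\theta^m(\cH)$ with the class of the finite \'etale scheme $A[m]$, and we extract information from this identity without introducing factorials.

The lower bounds are the main point. We test a relation on abelian varieties $E\otimes\Lambda$, where $E$ is an elliptic curve and $\Lambda$ is a unimodular lattice with an action of a cyclic group $G$ of order $q=p^n$. If $\Lambda$ is a Kneser neighbour of $\Z[G]$ at a prime $\ell$, the Chern classes of $\Lambda$ and of $\Z[G]$ differ by a class supported at $\ell$. As $\ell$ varies, these differences exhaust $K_{2t-2}(\Z)$ modulo $q$. No single test gives anything over $\Q$, since the two lattices become isomorphic there. However, a relation on $\cA_{g,\Q}$ spreads out over $\Z[1/\Sigma]$ for some finite set of primes $\Sigma$. By homological stability, it then holds in \'etale cohomology \emph{over the same ring} in every higher genus. We may therefore choose $q$ and $\ell$ after $\Sigma$, and carry out the test in a genus much larger than $g$.

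This work started from R\"ossler's article \cite{Ros}. There the Adams-Riemann-Roch theorem in degree one is refined to a canonical isomorphism with uniformly controlled torsion, and the discriminant of elliptic curves is offered as evidence of optimality. (A general canonical isomorphism of $\Q$-line bundles has since been constructed in \cite{EF}.) We consider the question of optimality in higher degree.

The Chern classes of $\cH$ were shown to be torsion by van der Geer \cite{vdG}; see \cite{EV} for the logarithmic case. Maillot and R\"ossler \cite{MR05} bounded the order of the even Newton classes of $\E$, at almost all primes, by numerators of modified Bernoulli numbers. They also treat semi-abelian schemes, which we do not. Our upper bound is a sharpening of theirs, and the use of the Poincar\'e bundle is borrowed from \cite{MR15}. The lower bounds known to us come from ordinary cohomology and involve only the denominators; see \cite{EvdG}, the discussion in \cite[\S3]{Moo}, and the exact orders found by Bishop and Zeng \cite{BZ}. For families of curves there are no numerators, by \cite[Th.~1.2]{MR10} and \cite[Cor.~1.4]{BZ}, so the classes found here vanish on Jacobians of smooth curves.

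The closest antecedent of our lower bound is the work of Feng, Galatius and Venkatesh \cite{FGV}. They find $K_{2t-2}(\Z)$ in the stable homology of $\cA_g$, compute the Galois action, and deduce that certain characteristic numbers of families over $\Q$ are divisible by irregular primes. The idea of probing the stable cohomology of $\cA_g$ with cyclic groups and cyclotomic class groups is theirs. We do not use their main theorem, and our conclusion concerns a different class, which vanishes in geometric cohomology.

The text is organised in the following way. Section \ref{secK} collects what we need about $K_{2t-2}(\Z)$. Section \ref{secstab} transports a relation to higher genus, and section \ref{seclat} computes the Chern classes of neighbouring lattices. The upper bounds are proved in section \ref{secarr}, which is independent of the preceding three. The theorems are deduced in section \ref{secend}.

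\section{The groups $K_{2t-2}(\Z)$}\label{secK}

In sections \ref{secK} to \ref{seclat}, we fix an odd prime $p$ and an even integer $t\geq2$. The letter $q$ stands for a power $p^n$ with $n\geq1$, and $\Sigma$ for a finite set of primes containing $2$ and $p$. Cohomology of schemes and stacks is \'etale cohomology. For Chern classes and Gysin maps on regular schemes we refer to \cite{Rio}. We put
\[
W_t:=H^2(\Z[1/p],\Z_p(t)).
\]
We recall the following results, due to Soul\'e, Mazur-Wiles, Rost-Voevodsky and Kurihara.

\begin{theor}\label{thK}
\begin{itemize}
\item[\rm(1)] The group $W_t$ is isomorphic to $K_{2t-2}(\Z)\otimes\Z_p$, and its order is the $p$-part of $C_t$. It is cyclic if Vandiver's conjecture holds for $p$.
\item[\rm(2)] If $k'$ is a totally real number field, then $H^1(\cO_{k'}[1/\Sigma],\Z_p(t))$ is finite.
\end{itemize}
\end{theor}
\begin{proof}
See \cite[chap.~VI, \S8 and \S10]{Wei}.
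\end{proof}

We shall also use the fact that, $p$ being odd, the cohomology of $\Z[1/p]$ or of $\Z[1/\Sigma]$ with finite locally constant $p$-primary coefficients vanishes in degrees greater than $2$. For a prime $\ell\notin\Sigma$, let
\[
\partial_\ell:H^0(\F_\ell,\Z/q(j-1))\to H^2(\Z[1/\Sigma],\Z/q(j))
\]
be the Gysin map.

\begin{lemma}\label{lemcheb}
Let $\eta\in W_t$. For every $\Sigma$ and every $q$, there are a prime $\ell\notin\Sigma$ with $\ell\equiv1\bmod q^2$ and a primitive $q$-th root of unity $\xi\in\F_\ell$, such that the image of $\eta$ in $H^2(\Z[1/\Sigma],\Z/q(t))$ is $\partial_\ell(\xi^{\otimes(t-1)})$.
\end{lemma}
\begin{proof}
The ring $\cO:=\Z[\mu_{q^2},1/p]$ is finite and \'etale over $\Z[1/p]$. The trace map
\[
H^2(\cO,\Z/q(t))\to H^2(\Z[1/p],\Z/q(t))
\]
is surjective, because it is induced by a surjection of locally constant sheaves and $H^3$ vanishes. The field $\Q(\mu_{q^2})$ has one prime above $p$ and no real place, so the Brauer group of $\cO$ is trivial. Hence $H^2(\cO,\mu_q)={\rm Pic}(\cO)/q$. Every ideal class contains a prime $\mathfrak l$ of degree one which does not lie above $\Sigma$. So if $\zeta\in\cO$ is a primitive $q$-th root of unity, the reduction of $\eta$ is the trace of $[\mathfrak l]\otimes\zeta^{\otimes(t-1)}$ for some such $\mathfrak l$.

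The residue field of $\mathfrak l$ is a prime field $\F_\ell$ with $\ell\equiv1\bmod q^2$. Let $\xi$ be the image of $\zeta$ in it. The class $[\mathfrak l]\otimes\zeta^{\otimes(t-1)}$ is the image of $\xi^{\otimes(t-1)}$ under the Gysin map of $\Spec\F_\ell\to\Spec\cO$. The lemma now follows from the compatibility of Gysin maps with composition.
\end{proof}

\begin{lemma}\label{leminj}
Suppose that $p-1$ does not divide $t$. Let $k$ be a finite abelian extension of $\Q$, unramified outside $\Sigma$. Then the map $W_t\to H^2(\cO_k[1/\Sigma],\Z_p(t))$ is injective.
\end{lemma}
\begin{proof}
Since $t\geq2$, we have $H^0(\F_\ell,\Z_p(t-1))=0$ for all $\ell\neq p$. The localisation sequence then shows that $W_t$ injects into $H^2(\Z[1/\Sigma],\Z_p(t))$.

Let $k'$ be the largest subfield of $k$ whose degree is a power of $p$, and let $R':=\cO_{k'}[1/\Sigma]$. As $[k:k']$ is prime to $p$, the trace map allows us to replace $k$ by $k'$. The field $k'$ is Galois of odd degree, hence totally real. By Theorem \ref{thK} (2), the group $H^1(R',\Z_p(t))$ is finite, so it is equal to $H^0(k',\Q_p/\Z_p(t))$. This group vanishes, because $k'\cap\Q(\mu_p)=\Q$ and $p-1$ does not divide $t$. We also have $H^0(R',\Z_p(t))=0$. The Hochschild-Serre spectral sequence therefore identifies $H^2(\Z[1/\Sigma],\Z_p(t))$ with the Galois invariants of $H^2(R',\Z_p(t))$.
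\end{proof}

\section{Stability of relations on $\cA_g$}\label{secstab}

Let $\cA_{g,4}$ be the moduli scheme over $\Z[1/2]$ of principally polarised abelian varieties with a level $4$ structure, the latter being a symplectic similitude. It is smooth and quasi-projective, and $\cA_{g,\Z[1/2]}=[\cA_{g,4}/\Gamma]$, where $\Gamma:={\rm GSp}_{2g}(\Z/4)$.

We recall the definition of $\CH^t(\cA_{g,k})$ from \cite{EG}. Take a sum of many copies of the regular representation of $\Gamma$ over $\Z[1/2]$, and let $U$ be the open subscheme on which $\Gamma$ acts freely. We can arrange that the complement of $U$ has codimension greater than $t$ in each fibre. Then
\[
Y_g:=(\cA_{g,4}\times U)/\Gamma
\]
is a smooth quasi-projective $\Z[1/2]$-scheme with geometrically connected fibres. It is open in a vector bundle over $\cA_g$, and in particular it carries a principally polarised abelian scheme. By definition $\CH^t(\cA_{g,k})=\CH^t(Y_{g,k})$.

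Let $E$ be the elliptic curve $y^2=x^3-x$ over $\Z[1/2]$. Its Hodge bundle is trivial. The morphism $\sigma:\cA_g\to\cA_{g+1}$ given by $A\mapsto A\times E$ thus satisfies $\sigma^*\lambda_i=\lambda_i$.

\begin{prop}\label{propstab}
Let $k$ be a number field, let $R:=\cO_k[1/\Sigma]$ and let $g\geq4t+5$. Then
\[
\sigma^*:H^{2t}(\cA_{g+1,R},\Z/q(t))\to H^{2t}(\cA_{g,R},\Z/q(t))
\]
is an isomorphism.
\end{prop}
\begin{proof}
By \cite[IV.6.7]{FC}, the scheme $\cA_{g,4}$ is the complement of a relative normal crossings divisor in a smooth and proper algebraic space over $\Z[1/2]$. By relative purity and smooth and proper base change, the higher direct images of $\Z/q$ under $\cA_{g,4,R}\to\Spec R$ are locally constant and commute with base change. The Hochschild-Serre spectral sequence for $\Gamma$ shows that the same is true for $\pi_g:\cA_{g,R}\to\Spec R$.

The stalk of $R^i\pi_{g*}\Z/q$ at a complex point is $H^i(\Sp_{2g}(\Z),\Z/q)$, and $\sigma$ induces the standard inclusion $\Sp_{2g}(\Z)\subset\Sp_{2g+2}(\Z)$. By Charney's theorem \cite[Cor.~4.5]{Cha}, this inclusion induces an isomorphism on $H_i(-,\Z)$ when $g\geq2i+5$. Since $\Spec R$ is connected, the map $R^i\pi_{g+1*}\Z/q\to R^i\pi_{g*}\Z/q$ is an isomorphism for all $i\leq2t$. We conclude by the Leray spectral sequence.
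\end{proof}

\begin{cor}\label{corspread}
Let $k$ be a number field, let $g\geq4t+5$ and let $F\in\Z[x_1,\dots,x_t]$ be homogeneous of degree $t$. Suppose that $F(\lambda_1,\dots,\lambda_t)=0$ in $\CH^t(\cA_{g,k})$. Then for every sufficiently large finite set $\Sigma$, putting $R:=\cO_k[1/\Sigma]$, we have
\[
F(\lambda_1,\dots,\lambda_t)=0\quad\text{in }H^{2t}(\cA_{g',R},\Z/q(t))
\]
for all $g'\geq g$ and all $q$.
\end{cor}
\begin{proof}
The group $\CH^t(Y_{g,k})$ is the direct limit of the groups $\CH^t(Y_{g,R})$, so the relation holds in $\CH^t(Y_{g,R})$ for $\Sigma$ large enough. Apply the cycle class map of the smooth $R$-scheme $Y_{g,R}$, which is compatible with Chern classes (see \cite{Gei} and \cite{Spi}). We obtain the relation in $H^{2t}(Y_{g,R},\Z/q(t))$ for every $q$. By homotopy invariance and purity, $H^{2t}(\cA_{g,R},\Z/q(t))$ injects into this group. This settles the case $g'=g$. The general case follows from Proposition \ref{propstab}.
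\end{proof}

\section{Chern classes of neighbouring lattices}\label{seclat}

We begin with a special case of the Riemann-Roch theorem without denominators. Chern classes are taken in $\bigoplus_jH^{2j}(-,\Z/q(j))$, and $c$ is the total Chern class.

\begin{lemma}\label{lemmod}
Let $X$ be a regular scheme over $\Z[1/p]$, let $i:Z\to X$ be a Cartier divisor which is a regular scheme, and let $L$ be a line bundle on $Z$. Let $0\to V'\to V\to i_*L\to0$ be an exact sequence, where $V$ and $V'$ are vector bundles. Then
\[
c(V')=c(V)\cdot\Big(1+\sum_{j\geq1}(-1)^j\,i_*\big(c_1(L)^{j-1}\big)\Big).
\]
\end{lemma}
\begin{proof}
Let $r$ be the rank of $V$, let $\pi:P\to X$ be the bundle of rank one quotients of $V$ and let $h:=c_1(\cO(1))$. The zero scheme of the composite $\pi^*V'\to\pi^*V\to\cO(1)$ is the image of the closed immersion $\epsilon:Z\to P$ defined by $L$. It has codimension $r$, and $\epsilon^*\cO(1)=L$. Hence
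\[
\epsilon_*(1)=\sum_a\pi^*c_a(V'^\vee)\,h^{r-a}.
\]
Multiply by $h^{j-1}$ and apply $\pi_*$. The class $\pi_*(h^{r-1+b})$ is the component of degree $b$ of $c(V^\vee)^{-1}$. So $i_*(c_1(L)^{j-1})$ is the component of degree $j$ of $c(V'^\vee)c(V^\vee)^{-1}$. Passing to the duals multiplies this component by $(-1)^j$.
\end{proof}

The lemma applies equally to the quotient stack of a regular scheme by a finite group, by the approximation recalled in section \ref{secstab}.

Let $G:=\Z/q$ and let $u\in H^2(G,\Z/q)$ be the class of the extension $\Z/q^2$ of $G$ by $\Z/q$. Its $j$-th power generates $H^{2j}(G,\Z/q)\simeq\Z/q$. For a $\Z[1/p]$-algebra $R$, let $BG_R$ be the classifying stack of the constant group $G$ over $R$. The standard periodic resolution of $\Z$ over $\Z[G]$ has zero differentials when applied to a $\Z/q$-module with trivial action. This gives a K\"unneth decomposition
\[
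H^{2t}(BG_R,\Z/q(t))=\bigoplus_jH^j(G,\Z/q)\otimes H^{2t-j}(R,\Z/q(t)).
\]
In particular, the map
\begin{equation}\label{eqkun}
u^{t-1}\cup(-):H^2(R,\Z/q(t))\to H^{2t}(BG_R,\Z/q(t))
\end{equation}
is injective. A finitely generated free $\Z$-module $\Lambda$ with an action of $G$ defines a vector bundle on $BG_{\Z[1/\Sigma]}$, whose Chern classes we denote by $c_j(\Lambda)$.

\begin{prop}\label{proplat}
Let $\ell\notin\Sigma$ be a prime with $\ell\equiv1\bmod q^2$ and let $\xi\in\F_\ell$ be a primitive $q$-th root of unity. There are positive definite unimodular lattices $\Lambda$ of arbitrarily large rank, with an isometric action of $G$, which have the following property. If $F\in\Z[x_1,\dots,x_t]$ is homogeneous of degree $t$ and $a$ is the coefficient of $x_t$ in $F$, then
\[
F(c_1(\Lambda),\dots,c_t(\Lambda))=\pm2a\,u^{t-1}\cup\partial_\ell(\xi^{\otimes(t-1)})
\]
in $H^{2t}(BG_{\Z[1/\Sigma]},\Z/q(t))$.
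\end{prop}
\begin{proof}
Let $\Lambda_0:=\Z[G]$, with the elements of $G$ as an orthonormal basis. Since $\ell\equiv1\bmod q$, we have a decomposition into lines
\[
\Lambda_0\otimes\Z_\ell=\bigoplus_\varphi M_\varphi,
\]
indexed by the characters $\varphi:G\to\mu_q(\Z_\ell)=\mu_q(\F_\ell)$. The line $M_\varphi$ is perfectly paired with $M_{\varphi^{-1}}$ and is orthogonal to every other summand. Let $\chi$ be the character sending $1\in G$ to $\xi$. As $q$ is odd, $\chi\neq\chi^{-1}$.

We define two $G$-stable lattices in $\Lambda_0\otimes\Q$, both equal to $\Lambda_0$ away from $\ell$. The lattice $\Lambda'$ is obtained by replacing $M_\chi$ with $\ell M_\chi$. The lattice $\Lambda_1$ is obtained by replacing, in addition, $M_{\chi^{-1}}$ with $\ell^{-1}M_{\chi^{-1}}$. Then $\Lambda_1$ is positive definite and unimodular; it is a neighbour of $\Lambda_0$ in the sense of Kneser \cite{Kne}. We have
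\[
\Lambda_0/\Lambda'\simeq\F_\ell(\chi),\qquad\Lambda_1/\Lambda'\simeq\F_\ell(\chi^{-1}).
\]

Let $i:BG_{\F_\ell}\to BG_{\Z[1/\Sigma]}$ be the inclusion and view $\chi$ as a line bundle on $BG_{\F_\ell}$. The sequence $1\to\mu_q\to\mu_{q^2}\to\mu_q\to1$ maps to the Kummer sequence, and its terms are constant over $\F_\ell$ because $\ell\equiv1\bmod q^2$. It follows that $c_1(\chi)=\pm u\otimes\xi$. By the projection formula,
\[
d_j:=i_*\big(c_1(\chi)^{j-1}\big)=\pm u^{j-1}\cup\partial_\ell(\xi^{\otimes(j-1)}).
\]
All products $d_jd_{j'}$ vanish, since $\Z[1/\Sigma]$ has no cohomology in degree $4$. We have $c_1(\chi^{-1})=-c_1(\chi)$, so Lemma \ref{lemmod} gives
\[
c(\Lambda_0)\Big(1+\sum_{j\geq1}(-1)^jd_j\Big)=c(\Lambda')=c(\Lambda_1)\Big(1-\sum_{j\geq1}d_j\Big).
\]
Consequently
\[
c(\Lambda_1)=c(\Lambda_0)\,\big(1+2d_2+2d_4+\cdots\big).
\]

Let $N$ be any power of $p$ so large that $q$ divides $\binom Nj$ for $1\leq j\leq t$, and put $\Lambda:=\Lambda_1\oplus\Lambda_0^{\oplus(N-1)}$. The class $c(\Lambda_0)^N$ has no components in degrees $1,\dots,t$. Hence, for $1\leq j\leq t$, the class $c_j(\Lambda)$ is $2d_j$ if $j$ is even and $0$ if $j$ is odd. Every monomial of $F$ other than $x_t$ therefore vanishes on $\Lambda$, and $F(c_1(\Lambda),\dots,c_t(\Lambda))=2a\,d_t$.
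\end{proof}

Let $\Lambda$ be a positive definite unimodular lattice of rank $r$ with an isometric action of $G$. The abelian scheme $E\otimes_\Z\Lambda\simeq E^r$ over $\Z[1/2]$ carries the principal polarisation given by the Gram matrix of $\Lambda$, and $G$ preserves this polarisation. We obtain a morphism
\begin{equation}\label{eqtest}
\phi_\Lambda:BG_{\Z[1/\Sigma]}\to\cA_r.
\end{equation}
The Hodge bundle of $E$ is trivial and $\Lambda$ is self-dual, so $\phi_\Lambda^*\E$ is the bundle defined by $\Lambda$. Thus $\phi_\Lambda^*\lambda_j=c_j(\Lambda)$.

\section{The Adams-Riemann-Roch theorem for the Poincar\'e bundle}\label{secarr}

In this section $k$ is any field of characteristic zero and $f:A\to Y$ is as in the introduction, of relative dimension $g$. As $Y$ is regular, $f$ is projective. We fix an odd prime $p$ and an integer $m\geq2$ which is a primitive root modulo $p^2$. Then
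\begin{equation}\label{eqprim}
v_p(m^t-1)=v_p(N_t)\qquad\text{for all }t\geq1.
\end{equation}
Put $K:=K_0(Y)_{(p)}$. Let $\psi^m$ be the Adams operation. Let $\theta^m:K_0(Y)\to K^\times$ be the Bott class, which turns sums into products and sends a line bundle $L$ to $1+L+\dots+L^{m-1}$. By the splitting principle, $\theta^m$ commutes with $\psi^m$, and for a vector bundle $V$ we have
\begin{equation}\label{eqdual}
\theta^m(V^\vee)=\theta^m(V)\cdot\det(V)^{1-m}.
\end{equation}
The Adams-Riemann-Roch theorem (see \cite[V, \S7]{FL}) states that if $h:X\to Y$ is smooth and projective and $x\in K_0(X)$, then
\begin{equation}\label{eqarr}
\psi^m(h_*x)=h_*\big(\theta^m(\Omega_{X/Y})^{-1}\,\psi^m(x)\big)\quad\text{in }K.
\end{equation}

We call an element of $K_0(Y)$ \emph{invariant} if its image in $K$ is fixed by $\psi^m$. Part (1) of the next lemma is the argument used for alternating sums in \cite{MR10}.

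\begin{lemma}\label{leminv}
\begin{itemize}
\item[\rm(1)] If $h:X\to Y$ is smooth and projective, then the class $\chi_\dR(X/Y):=\sum_j(-1)^j[H^j_\dR(X/Y)]$ is invariant.
\item[\rm(2)] If $x$ is invariant, then so are its exterior powers. For every $t\geq1$ we have
\[
N_t\,c_t(x)=0\quad\text{and}\quad p\,s_t(x)=0
\]
in $\CH^t(Y)_{(p)}$, and $s_t(x)=0$ in this group if $p-1$ does not divide $t$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $\chi_\dR(X/Y)=h_*z$, where $z:=\sum_j(-1)^j[\Omega^j_{X/Y}]$. Since $\psi^m(z)=\theta^m(\Omega_{X/Y})\,z$, the assertion follows from \eqref{eqarr}.

(2) There is an integer $r$ prime to $p$ with $r(\psi^mx-x)=0$ in $K_0(Y)$. The total Chern class and the generating series of the exterior powers turn sums into products. They take values in groups of power series with constant term $1$, which have no $r$-torsion once the coefficients are localised at $p$. Hence $x$ and $\psi^mx$ have the same Chern classes and the same exterior powers after localisation. As $\psi^m$ commutes with exterior powers, the first assertion follows.

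Since $c_t(\psi^mx)=m^tc_t(x)$ and $s_t(\psi^mx)=m^ts_t(x)$, the number $m^t-1$ kills $c_t(x)$ and $s_t(x)$. By \eqref{eqprim}, this gives all the remaining assertions except $p\,s_t(x)=0$. Newton's identities show by induction that $s_t(x)$ lies in the ideal generated by the classes $j\,c_j(x)$. These are killed by $p$, because $v_p(N_j)\leq1+v_p(j)$.
\end{proof}

\begin{prop}\label{propbott}
We have $\theta^m(\cH)=[f_*\cO_{A[m]}]$ in $K$. In particular, $\theta^m(\cH)$ is the image of an invariant element.
\end{prop}
\begin{proof}
Let $\hat A$ be the dual abelian scheme, let $\hat\E$ be its Hodge bundle and put $\cN:=\det(\hat\E)^\vee$. Let $h:A\times_Y\hat A\to Y$ be the structure morphism, let ${\rm pr}$ be the projection to $A$ and let $e$ be the zero section of $A$. The Poincar\'e bundle $\cP$ satisfies $R\,{\rm pr}_*\cP\simeq e_*\cN[-g]$ (see \cite[\S1.2]{Lau}). We have $\cP^{\otimes m}\simeq([m]\times{\rm id})^*\cP$, so flat base change gives $R\,{\rm pr}_*\cP^{\otimes m}\simeq\cO_{A[m]}\otimes f^*\cN[-g]$. Therefore
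\[
h_*[\cP]=(-1)^g\cN,\qquad h_*[\cP^{\otimes m}]=(-1)^g\cN\cdot[f_*\cO_{A[m]}].
\]
The relative cotangent bundle of $h$ is $h^*(\E\oplus\hat\E)$. Applying \eqref{eqarr} to $\cP$ and then using \eqref{eqdual}, we get
\[
[f_*\cO_{A[m]}]=\theta^m(\E)\,\theta^m(\hat\E)\,\cN^{m-1}=\theta^m(\E)\,\theta^m(\hat\E^\vee).
\]
By the Hodge filtration, $[\cH]=[\E]+[\hat\E^\vee]$, which proves the formula. Finally, $A[m]$ is finite and \'etale over $Y$, so $[f_*\cO_{A[m]}]=\chi_\dR(A[m]/Y)$ is invariant.
\end{proof}

To extract a Newton class from this identity we use cumulants. Define polynomials $P_n\in\Q[\mu_1,\dots,\mu_n]$ by
\[
\sum_{n\geq1}P_n\frac{T^n}{n!}=\log\Big(1+\sum_{n\geq1}\mu_n\frac{T^n}{n!}\Big).
\]
Each $P_n$ is homogeneous of degree $n$. Differentiation gives $\mu_n=\sum_{j=1}^n\binom{n-1}{j-1}P_j\,\mu_{n-j}$, where $\mu_0:=1$, so $P_n$ has integer coefficients. If $x\in K$ has rank $r\in\Z_{(p)}^\times$, we put
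\[
\kappa_n(x):=P_n\big(s_1(x)/r,\dots,s_n(x)/r\big)\in\CH^n(Y)_{(p)}.
\]
By the splitting principle we have $s_n(xy)=\sum_j\binom nj s_j(x)s_{n-j}(y)$, where $s_0$ is the rank. Hence $\kappa_n(xy)=\kappa_n(x)+\kappa_n(y)$: this amounts to an identity between polynomials with integer coefficients, which may be checked over $\Q$.

For a line bundle $L$, we find $\kappa_n(\theta^m(L))=b_n\,c_1(L)^n$, where $b_n\in\Z[1/m]$ is defined by
\[
\sum_{n\geq1}b_n\frac{T^n}{n!}=\log\frac{e^{mT}-1}{m(e^T-1)}.
\]
Thus $b_n=(m^n-1)B_n/n$ for $n\geq2$. The splitting principle now yields
\begin{equation}\label{eqcum}
\kappa_n(\theta^m(x))=b_n\,s_n(x)\qquad\text{for all }x\in K_0(Y).
\end{equation}
By \eqref{eqprim} and the theorem of von Staudt, for even $n$ we have
\begin{equation}\label{eqval}
v_p(b_n)=v_p(C_n),
\end{equation}
and both sides vanish when $p-1$ divides $n$.

\begin{prop}\label{propup}
For even $t\geq2$, we have $\delta_tC_t\,s_t(\cH)=0$ in $\CH^t(Y)_{(p)}$.
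\end{prop}
\begin{proof}
Let $w:=[f_*\cO_{A[m]}]$, which is invariant and has rank $m^{2g}$. By Proposition \ref{propbott} and \eqref{eqcum}, we have $b_t\,s_t(\cH)=\kappa_t(w)$. The right side is a homogeneous polynomial of degree $t$ in the classes $s_j(w)$, with coefficients in $\Z_{(p)}$.

If $p-1$ does not divide $t$, each of its monomials contains some $s_j(w)$ with $j$ not divisible by $p-1$. So $\kappa_t(w)=0$ by Lemma \ref{leminv}. If $p-1$ divides $t$, the same lemma gives $p\,\kappa_t(w)=0$. In both cases $\delta_tb_t\,s_t(\cH)=0$, and we conclude by \eqref{eqval}.
\end{proof}

At a regular prime we can do better and work in $K$ itself. Let $F^\bullet$ be the $\gamma$-filtration of $K_0(Y)$, which is finite, and let $F^nK:=(F^nK_0(Y))_{(p)}$. The following lemma is an algebraic version of a computation of Adams \cite{Ada}.

\begin{lemma}\label{lemfil}
Let $n\geq1$ and $x\in F^nK_0(Y)$. Modulo $F^{n+1}K$, we have $x^\vee\equiv(-1)^nx$ and $\theta^m(x)\equiv1+b_nx$.
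\end{lemma}
\begin{proof}
By Jouanolou's device we may suppose that $Y$ is affine. Then $x$ is the pull-back of an element of $F^nK_0$ of a product of Grassmannians, so we may suppose that $Y$ is such a product. In that case $\CH^\bullet(Y)$ is torsion-free and generated by Chern classes. Hence $F^\bullet$ coincides with the filtration by codimension, and its graded pieces are torsion-free. An element of $K$ therefore lies in $F^{n+1}K$ if and only if its Chern character vanishes in degrees at most $n$. Both congruences now follow from the formulae $\ch_j(x^\vee)=(-1)^j\ch_j(x)$ and $\log\ch(\theta^m(x))=\sum_{j\geq n}b_j\,\ch_j(x)$.
\end{proof}

\begin{prop}\label{propreg}
If $p$ is regular, then $[\cH]$ is invariant.
\end{prop}
\begin{proof}
We first note that $b_n$ is a unit in $\Z_{(p)}$ for every even $n\geq2$. If $p-1$ divides $n$, this is \eqref{eqval}. Otherwise $m^n-1$ is a unit, and by Kummer's congruences $B_n/n$ is congruent modulo $p$ to $B_{n'}/n'$ for some even $n'$ with $2\leq n'\leq p-3$.

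Let $y:=\psi^m[\cH]-[\cH]$, an element of rank zero. By Proposition \ref{propbott}, we have $\theta^m(y)=1$ in $K$. A polarisation of $A$ is \'etale, so $\E\simeq\hat\E$ and $y^\vee=y$.

Suppose that the image of $y$ lies in $F^nK$, where $n\geq1$. Choose $r$ prime to $p$ such that $ry\in F^nK_0(Y)$ and apply Lemma \ref{lemfil} to $ry$. If $n$ is odd we get $2ry\in F^{n+1}K$, and if $n$ is even we get $b_nry\in F^{n+1}K$. In either case $y\in F^{n+1}K$. Since the filtration is finite, $y=0$ in $K$.
\end{proof}

\section{Optimality of the Riemann-Roch relations}\label{secend}

\begin{proof}[Proof of Theorem \ref{thB} (1)]
The relation already holds over a finite subextension of $k$, so we may suppose that $k$ is a number field. Let $a$ be the coefficient of $x_t$ in $F$ and let $p$ be a prime dividing $C_t$. Then $p$ is odd and $p-1$ does not divide $t$. By Theorem \ref{thK} (1), it suffices to show that $a\eta=0$ for every $\eta\in W_t$.

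Choose $\Sigma$ so large that Corollary \ref{corspread} applies and that $k$ is unramified outside $\Sigma$. Put $R:=\cO_k[1/\Sigma]$. This ring is now fixed. Let $q$ be any power of $p$. Lemma \ref{lemcheb} provides $\ell$ and $\xi$ such that the image $\eta_q$ of $\eta$ in $H^2(\Z[1/\Sigma],\Z/q(t))$ is $\partial_\ell(\xi^{\otimes(t-1)})$. Let $\Lambda$ be a lattice of rank $g'\geq g$ as in Proposition \ref{proplat}.

By Corollary \ref{corspread}, the class $F(\lambda_1,\dots,\lambda_t)$ vanishes in $H^{2t}(\cA_{g',R},\Z/q(t))$. Pulling back along the morphism \eqref{eqtest}, we obtain
\[
2a\,u^{t-1}\cup\eta_q=0\quad\text{in }H^{2t}(BG_R,\Z/q(t)).
\]
As the map \eqref{eqkun} is injective and $p$ is odd, $a\eta$ has trivial image in $H^2(R,\Z/q(t))$. This holds for all $q$. The cohomology groups of $R$ with coefficients in $\Z/q(t)$ are finite, so $H^2(R,\Z_p(t))$ is the inverse limit of the groups $H^2(R,\Z/q(t))$. Thus $a\eta$ has trivial image in $H^2(R,\Z_p(t))$, and $a\eta=0$ by Lemma \ref{leminj}.
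\end{proof}

If the relation is only assumed to hold in $\CH^t(\cA_{g,k})_{(p)}$, we may multiply $F$ by an integer prime to $p$ and conclude that $v_p(a)\geq v_p(e_t)$.

\begin{proof}[Proof of Theorem \ref{thB} (2)]
The upper bound is Proposition \ref{propup}, applied to every odd prime; for $\cA_{g,k}$ we take $Y=Y_{g,k}$.

On $\cA_g$ we have $[\cH]=[\E]+[\E^\vee]$. So $s_t(\cH)=2s_t(\E)$ is a polynomial in the $\lambda_i$ in which $\lambda_t$ has coefficient $-2t$. By part (1), $e_t$ divides $t\,o_t$.

The numbers $e_t$ and $\delta_t$ are coprime, so it remains to show that $o_t$ is divisible by each odd prime $p$ such that $p-1$ divides $t$. This is the classical test by a cyclic group (compare \cite{EvdG}). We have $p\leq t+1\leq g$. Take $G=\Z/p$ and $\Lambda=\Z[G]\oplus\Z^{g-p}$, with the trivial action on the second summand. Over $\mathbb C$, the pull-back of $s_t(\E)$ along $\phi_\Lambda$ is
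\[
\sum_{j\in\Z/p}(ju)^t=-u^t\neq0\quad\text{in }H^{2t}(G,\Z/p).
\]
Hence $s_t(\cH)\neq0$ in $\CH^t(\cA_{g,k})_{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(1) We have $\cH^j=\bigwedge^j\cH$, so the assertion follows from Proposition \ref{propreg} and Lemma \ref{leminv} (2).

(2) Choose an even $t$ with $2\leq t\leq p-3$ such that $p$ divides the numerator of $B_t$. Then $p$ divides $C_t$, hence $e_t$, and $p$ does not divide $N_t$. Let $g\geq4t+5$ and $Y:=Y_{g,\Q}$. Since $c(\cH)=c(\E)c(\E^\vee)$, the class $N_t\,c_t(\cH)$ is a polynomial in the $\lambda_i$ in which $\lambda_t$ has coefficient $2N_t$. By the $p$-local form of Theorem \ref{thB} (1), it is non-zero in $\CH^t(Y_k)_{(p)}$ for every $k\subset\Q^{\rm ab}$.
\end{proof}

\begin{rem}
Theorem \ref{thA} (1) also holds for $H^1_\dR(X/Y)$, whenever $h:X\to Y$ is smooth and projective with geometrically connected fibres. Indeed, ${\rm Pic}^0_{X/Y}$ is an abelian scheme with Lie algebra $R^1h_*\cO_X$. The bundle $h_*\Omega_{X/Y}$ is dual to this one, by the hard Lefschetz theorem and Serre duality. Hence $H^1_\dR(X/Y)$ and $H^1_\dR({\rm Pic}^0_{X/Y}/Y)$ have the same class in $K_0(Y)$.
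\end{rem}

We end with a consequence which separates a single cohomology group from an alternating sum. For a family of curves, $H^1_\dR$ differs from $-\chi_\dR$ by a trivial bundle. No analogous expression exists for the universal abelian scheme, even up to a multiple independent of $g$.

\begin{cor}
Let $t\geq2$ be even, let $g\geq4t+5$ and let $Y:=Y_{g,\Q}$. Suppose that $r[\cH]$ lies in the subgroup of $K_0(Y)$ generated by the classes $\chi_\dR(X/Y)$, where $X$ runs through the smooth projective $Y$-schemes. Then $e_t$ divides $r$.
\end{cor}
\begin{proof}
Let $p$ be a prime dividing $e_t$, so that $p$ does not divide $N_t$. By Lemma \ref{leminv}, the element $r[\cH]$ is invariant and $c_t(r[\cH])=0$ in $\CH^t(Y)_{(p)}$. This class is a polynomial in the $\lambda_i$ in which $\lambda_t$ has coefficient $2r$. Theorem \ref{thB} (1) gives $v_p(r)\geq v_p(e_t)$.
\end{proof}

\end{document}
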